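\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amscd}

\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GExt}{\operatorname{Ext}_{\mathcal G}}
\newcommand{\TExt}{\widehat{\operatorname{Ext}}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Co}{\operatorname{C}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\EA}{\mathsf{E}(A)}
\newcommand{\KA}{\mathsf{K}(\mathsf{Pro}\,A)}
\newcommand{\lra}{\longrightarrow}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
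\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Tate cohomology]{Tate cohomology by taking cokernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen used a right-adjoint functor to define Tate Ext groups for
arbitrary modules, and proved that a long exact sequence links them to
the ordinary and the Gorenstein relative Ext groups.

This paper gives a shorter proof under the same hypothesis.  The counit
of the adjunction induces a homomorphism of cokernels, and one
commutative square shows that this homomorphism inherits the universal
property of the counit.  The Gorenstein projective resolutions, the long
exact sequence, and its naturality all follow.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

Tate cohomology measures how far Gorenstein relative Ext groups are from
ordinary ones.  For a finitely generated module $M$ of finite Gorenstein
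projective dimension over a noetherian ring, Avramov and Martsinkovsky
expressed this in \cite{AM} by an exact sequence
\begin{equation}
\label{equ:main}
  0 \to \GExt^1(M,N) \to \Ext^1(M,N) \to \TExt^1(M,N)
    \to \GExt^2(M,N) \to \cdots .
\end{equation}

J\o rgensen removed all restrictions on $M$ in \cite[thm.\ 5.3]{JTate};
see also \cite{JExist}.  His hypothesis is that the inclusion of the
complete projective resolutions into the homotopy category of complexes
of projective modules has a right-adjoint.  The adjoint turns a
projective resolution $P$ of $M$ into a complete projective resolution
$T$, which is used to define $\TExt$.

His proof makes the counit $\epsilon : T \to P$ surjective in every
degree, and studies its kernel by means of a distinguished triangle.
Lifting arguments show that a truncation of the kernel is a Gorenstein
projective resolution, and \eqref{equ:main} is obtained from a truncated
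sequence of complexes.

The proof below does without the triangle and its third term.  Instead,
it takes cokernels in degree zero, which gives a square
\[
  \begin{CD}
    T @>{\epsilon}>> P \\
    @VVV @VVV \\
    G @>>{g}> M.
  \end{CD}
\]
Apply $\Hom(E,-)$, where $E$ is a complete projective resolution.  The
top arrow becomes a quasi-isomorphism by adjunction, and one elementary
lemma says that both vertical arrows do too.  Hence so does $g$.  After
a projective summand has been added to make $g$ surjective, this says
that $\Hom(E,\Ker g)$ is exact.  Then \eqref{equ:main} is the ordinary
long exact Ext sequence of $0 \to \Ker g \to G \to M \to 0$.

Several ingredients are known.  The homomorphism $g$ and the extra
projective summand occur in \cite[sec.\ 3]{JPrecover}, where $g$ is shown
to be a precover but its kernel is not examined.  That the adjoint even
gives {\em special} precovers was noted in \cite[rmk.\ 5.8]{CFH}, with a
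reference to Krause's argument for the injective case
\cite[thm.\ 7.12]{Krause}.  Chen proves this for Artin algebras in
\cite[chp.\ 3]{Chen}, again by truncating the third term of the counit
triangle.  Computing relative Ext from a special precover is a familiar
use of the approximations of Auslander and Buchweitz \cite{AB}; see
\cite[chp.\ 3]{Chen} and \cite[sec.\ 3.3]{Coulembier}.  The two inductions
in lemma \ref{lem:cokernel} are classical, and the second is also invoked
in \cite[lem.\ 2.6]{JTate} and in \cite{Chen}.  Other approaches to
sequences like \eqref{equ:main} take the relative resolutions
\cite{Iacob} or an abelian model structure \cite{Gillespie} as given.

The simplification offered here is the direct passage from $\epsilon$ to
$g$ through the square.  It also gives a short proof of naturality in
$M$, for which \cite{JTate} has no separate argument.  No result of the
papers above is needed in the proof.

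The paper has four further sections.  Section \ref{sec:setup} states the
hypothesis and the definitions.  Section \ref{sec:lemma} deals with the
square (lemma \ref{lem:cokernel}).  Section \ref{sec:resolution} obtains
Gorenstein projective resolutions (proposition \ref{pro:resolution}), and
section \ref{sec:sequence} obtains the sequence \eqref{equ:main} (theorem
\ref{thm:main}).

\section{Setup}
\label{sec:setup}

Modules are left-modules over a ring $A$.  Complexes are indexed
cohomologically, and a module is regarded as a complex in degree zero.
For a complex $X$, put
\[
  \Co X = \Coker(X^{-1} \lra X^0).
\]
There is a natural chain map $X \to \Co X$, and through it, chain maps
from $X$ to a module $N$ correspond to homomorphisms $\Co X \to N$.

\begin{Definition}
\label{def:E}
A {\em complete projective resolution} is an exact complex $E$ of
projective modules such that $\Hom(E,Q)$ is exact whenever $Q$ is a
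projective module.  Such complexes form a full subcategory $\EA$, closed
under shifts, of the homotopy category $\KA$ of complexes of projective
modules.

The modules isomorphic to $\Co E$ for some $E$ in $\EA$ are called {\em
Gorenstein projective}.  They include the projective modules, since
$Q \stackrel{\id}{\lra} Q$ can be placed in degrees $0$ and $1$.
\end{Definition}

\begin{Setup}
\label{set:adjoint}
Assume that the inclusion $\EA \to \KA$ has a right-adjoint $e^!$.
\end{Setup}

This is exactly the hypothesis of \cite[setup 1.2]{JTate}.  It holds, for
instance, over noetherian commutative rings with a dualizing complex; see
\cite{JExist} for this and for non-commutative examples.

\begin{Definition}
\label{def:Ext}
Let $\res M$ be a projective resolution of $M$ in non-positive degrees,
viewed as a functor with values in $\KA$.  Following \cite{JTate}, set
\[
  \TExt^i(M,N) = \Ho^i \Hom(e^! \res M,N).
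\]

A (proper) {\em Gorenstein projective resolution} of $M$ is a complex $X$
of Gorenstein projective modules in non-positive degrees, with an exact
augmentation $\cdots \to X^{-1} \to X^0 \to M \to 0$ which remains exact
under $\Hom(G,-)$ for every Gorenstein projective $G$.  Given such an
$X$, set
\[
  \GExt^i(M,N) = \Ho^i \Hom(X,N).
\]
By the usual comparison argument, a homomorphism of modules lifts to a
chain map between such resolutions, uniquely up to homotopy.  This makes
$\GExt^i$ well defined and functorial.  The existence of $X$ is part of
what must be proved.
\end{Definition}

\section{A lemma on cokernels}
\label{sec:lemma}

This section is valid over any ring.  It shows that, as far as the
functors $\Hom(E,-)$ can tell, nothing is lost by passing from a
resolution to its cokernel.

\begin{Definition}
\label{def:negligible}
A complex $X$ is {\em negligible} if $\Hom(E,X)$ is exact for all $E$ in
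$\EA$.  A chain map $u$ is an {\em $\sE$-equivalence} if $\Hom(E,u)$ is a
quasi-isomorphism for all $E$ in $\EA$.
\end{Definition}

As $\EA$ is closed under shifts, it suffices to test either condition on
$\Ho^0$, that is, on homotopy classes of chain maps out of $E$.
Projective modules are negligible by definition \ref{def:E}.

\begin{Remark}
\label{rmk:formal}
Let $0 \to X \to Y \to W \to 0$ be a short exact sequence of complexes.
It remains exact under $\Hom(E,-)$ because $E$ consists of projective
modules.  This has three immediate consequences.
\begin{itemize}
  \item[(i)] The map $Y \to W$ is an $\sE$-equivalence if and only if $X$
  is negligible.

  \item[(ii)] If $Y$ and $W$ are negligible, then so is $X$.

  \item[(iii)] If $X$, $Y$, $W$ are modules and $X$ is negligible, then
  every homomorphism $\Co E \to W$ with $E$ in $\EA$ lifts to $Y$.
\end{itemize}
The first two come from the cohomology sequence.  For the third, a
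surjective chain map with exact kernel is surjective on cycles, and the
cycles of degree zero in $\Hom(E,W)$ are the homomorphisms $\Co E \to W$.
\end{Remark}

\begin{Lemma}
\label{lem:cokernel}
Let $X$ and $Y$ be complexes of projective modules with no cohomology in
negative degrees.  A chain map $u : X \to Y$ is an $\sE$-equivalence if
and only if $\Co u : \Co X \to \Co Y$ is one.
\end{Lemma}

\begin{proof}
In view of the commutative square
\[
  \begin{CD}
    X @>{u}>> Y \\
    @VVV @VVV \\
    \Co X @>>{\Co u}> \Co Y,
  \end{CD}
\]
it is enough to show that the vertical maps are $\sE$-equivalences.  They
are of the same form, so consider $X \to \Co X$.  It is surjective, and
its kernel is the direct sum of
\[
  L = (\cdots \to X^{-2} \to X^{-1} \to \Image \partial^{-1} \to 0)
  \quad \mbox{and} \quad
  R = (0 \to X^1 \to X^2 \to \cdots).
\]
By remark \ref{rmk:formal}(i), it remains to see that a chain map $f$
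from $E$ in $\EA$ to $L$ or $R$ is null homotopic.  So the equations
$f^n = \partial h^n + h^{n+1}\partial$ must be solved.

For $L$, put $h^n = 0$ for $n \geq 1$ and descend.  The equation in
degree $n+1$ gives $\partial(f^n - h^{n+1}\partial) = 0$.  Since $L$ is
exact and $E^n$ is projective, $f^n - h^{n+1}\partial$ has the form
$\partial h^n$.

For $R$, put $h^n = 0$ for $n \leq 1$ and ascend.  The equation in degree
$n-1$ gives $(f^n - \partial h^n)\partial = 0$.  Since $\Hom(E,R^n)$ is
exact, $f^n - \partial h^n$ has the form $h^{n+1}\partial$.
\end{proof}

\section{Gorenstein projective resolutions}
\label{sec:resolution}

This section applies lemma \ref{lem:cokernel} to the counit, and reads
off a Gorenstein projective resolution of each module.

\begin{Construction}
\label{con:sequence}
Given a module $M$, put $P = \res M$ and $T = e^!P$, and let the chain
map $\epsilon : T \to P$ represent the counit.  The universal property of
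the counit says precisely that $\epsilon$ is an $\sE$-equivalence.

Add to $T$ the contractible complex $P^0 \stackrel{\id}{\lra} P^0$ in
degrees $0$ and $1$, and map it to $P$ by the identity in degree $0$.
Up to isomorphism in $\KA$, this changes neither $T$ nor $\epsilon$, so
I may assume that $\epsilon^0$ is surjective.  With $G = \Co T$ and
$g = \Co \epsilon$, there is then a short exact sequence
\begin{equation}
\label{equ:approximation}
  0 \lra Z \lra G \stackrel{g}{\lra} M \lra 0.
\end{equation}
\end{Construction}

\begin{Proposition}
\label{pro:resolution}
The homomorphism $g$ is an $\sE$-equivalence, and $Z$ is negligible.  For
any projective resolution $Q$ of $Z$, the spliced sequence
\begin{equation}
\label{equ:resolution}
  \cdots \lra Q^{-1} \lra Q^0 \lra G \stackrel{g}{\lra} M \lra 0
\end{equation}
is an augmented Gorenstein projective resolution of $M$.
\end{Proposition}

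\begin{proof}
Lemma \ref{lem:cokernel} shows that $g$ is an $\sE$-equivalence, so $Z$
is negligible by remark \ref{rmk:formal}(i).  By remark
\ref{rmk:formal}(ii), the syzygies of $Z$ are negligible too.  Thus
\eqref{equ:resolution} is made up of short exact sequences with
negligible left hand terms.  By remark \ref{rmk:formal}(iii), each of
them remains exact under $\Hom(\Co E,-)$ for $E$ in $\EA$.  Finally, $G$
and the $Q^i$ are Gorenstein projective.
\end{proof}

\begin{Remark}
In particular, every homomorphism from a Gorenstein projective module to
$M$ lifts through $g$, and every projective resolution of $Z$ is a
Gorenstein projective resolution.  This recovers \cite[thm.\ 4.7]{JTate}.
\end{Remark}

\section{The long exact sequence}
\label{sec:sequence}

This section identifies \eqref{equ:main} with the Ext sequence of
\eqref{equ:approximation}.

\begin{Theorem}[J\o rgensen]
\label{thm:main}
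Under setup \ref{set:adjoint}, all modules $M$ and $N$ give an exact
sequence
\begin{align*}
  0 & \lra \GExt^1(M,N) \lra \Ext^1(M,N) \lra \TExt^1(M,N) \lra \cdots \\
    & \lra \GExt^i(M,N) \lra \Ext^i(M,N) \lra \TExt^i(M,N) \lra \cdots
\end{align*}
which is natural in both variables.
\end{Theorem}

\begin{proof}
The Ext sequence of \eqref{equ:approximation} contains
\begin{align*}
  \Hom(G,N) & \to \Hom(Z,N) \to \Ext^1(M,N) \to \Ext^1(G,N) \\
            & \to \Ext^1(Z,N) \to \Ext^2(M,N) \to \Ext^2(G,N) \to \cdots .
\end{align*}
The part of $T$ in non-positive degrees is a projective resolution of
$G$, so
\[
  \TExt^i(M,N) = \Ext^i(G,N) \quad \mbox{for } i \geq 1.
\]
Computing with the resolution \eqref{equ:resolution} gives
\[
  \GExt^i(M,N) =
  \begin{cases}
    \Coker\big(\Hom(G,N) \to \Hom(Z,N)\big) & \mbox{for } i = 1, \\
    \Ext^{i-1}(Z,N) & \mbox{for } i \geq 2.
  \end{cases}
\]
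Substitution gives the required sequence, naturally in $N$.

For naturality in $M$, let $f : M \to M'$ be a homomorphism, and use
primes for the objects attached to $M'$.  By proposition
\ref{pro:resolution}, there is a homomorphism $\gamma : G \to G'$ with
$g'\gamma = fg$.  It restricts to $\zeta : Z \to Z'$, and
$(\zeta,\gamma,f)$ induces a morphism of Ext sequences.  It remains to
check that $\zeta$ and $\gamma$ induce $\GExt^i(f,N)$ and $\TExt^i(f,N)$.

The first claim holds because $\gamma$ and a lift $Q \to Q'$ of $\zeta$
together form a lift of $f$ to the resolutions \eqref{equ:resolution}.

For the second, let $t : T \to T'$ represent $e^!\res f$.  As the counit
is natural, $g' \circ \Co t$ and $fg = g'\gamma$ are homotopic when viewed
as chain maps $T \to M'$.  Since $g'$ is an $\sE$-equivalence, $\Co t$ and
$\gamma$ are homotopic as chain maps $T \to G'$.  So their difference
factors through the projective module $T^1$, and for $i \geq 1$,
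\[
  \Ext^i(\gamma,N) = \Ext^i(\Co t,N) = \Ho^i\Hom(t,N) = \TExt^i(f,N).
\]
Taking $f = \id_M$ also shows that the sequence is independent of the
choices made.
\end{proof}

The proof is now complete.  The following remarks identify the maps in
the sequence and record two other uses of lemma \ref{lem:cokernel}.

\begin{Remark}
The map $\Ext^i(M,N) \to \TExt^i(M,N)$ is induced by the counit, because
$\epsilon$ lifts $g$ to projective resolutions.

The map $\GExt^i(M,N) \to \Ext^i(M,N)$ is, up to sign, the one induced by
a comparison map $c$ from $P$ to the resolution \eqref{equ:resolution}.
Indeed, $c$ gives a morphism from $0 \to \Omega \to P^0 \to M \to 0$ to
\eqref{equ:approximation}, and its components in negative degrees lift
$\Omega \to Z$ to projective resolutions.  The connecting homomorphisms of
the first sequence are given by shifting $P$, so the claim follows from
naturality of connecting homomorphisms.
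\end{Remark}

\begin{Remark}
Suppose that $M$ has a complete resolution as in \cite{AM}, so there is a
chain map $u : S \to P$ with $S$ in $\EA$ and $u^i$ bijective for
$i \ll 0$.  For $n \ll 0$, the complexes $\Sigma^n S$ and $\Sigma^n P$
have no cohomology in negative degrees, and $\Co(\Sigma^n u)$ is an
isomorphism.  By lemma \ref{lem:cokernel}, the map $\Sigma^n u$ is an
$\sE$-equivalence, and hence so is $u$.  Therefore $S \cong e^!P$.  This
recovers \cite[prop.\ 2.7]{JTate}, which says that the Tate Ext groups of
\cite{JTate} extend those of \cite{AM}.
\end{Remark}

\begin{Remark}
The adjoint was used only through the $\sE$-equivalence $T \to \res M$
with $T$ in $\EA$.  Over any ring, such a map exists if and only if $M$
has a special Gorenstein projective precover.  This means a sequence
\eqref{equ:approximation} in which $G$ is Gorenstein projective and
$\Ext^1(\Co E,Z) = 0$ for all $E$ in $\EA$.

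To see this, note that $\Ext^1(\Co E,Z) = \Ho^1\Hom(E,Z)$, so the
condition on $Z$ says that it is negligible.  Proposition
\ref{pro:resolution} now gives ``only if''.  Conversely, write $G = \Co T$
with $T$ in $\EA$, and lift $g$ to a chain map $T \to \res M$.  This is an
$\sE$-equivalence by remark \ref{rmk:formal}(i) and lemma
\ref{lem:cokernel}.

So even without setup \ref{set:adjoint}, the proof of theorem
\ref{thm:main} applies to all modules $M$ with a special Gorenstein
projective precover, with $T$ in place of $e^!\res M$.
\end{Remark}

\end{document}
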